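\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rips}{\mathcal R}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Top}{\cat{Top}}
\newcommand{\I}{\mathbf I}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Fin}{Fin}

\begin{document}

\title{Metric Spaces Model Persistent Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vietoris--Rips filtration carries metric data into the homotopy theory of filtered spaces. We determine what it can produce. Our main result is that the Rips functor is an equivalence of homotopy theories between bounded metric spaces and the persistent spaces satisfying three evident conditions. The same holds for bounded subsets of Hilbert space. The equivalence respects distances: on the logarithmic scale, the homotopy interleaving distance of Blumberg and Lesnick is exactly the quotient of the bi-Lipschitz distance.

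We then turn to compact metric spaces. We characterize their Rips filtrations above any positive scale, and find an obstruction, related to Lusternik--Schnirelmann category, that q-tameness does not detect. This obstruction disappears after one suspension. As a consequence, we determine exactly which barcodes arise from compact metric spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In topological data analysis (TDA), one commonly studies a metric space by forming its Vietoris--Rips filtration and computing homotopy invariants of the result. Blumberg and Lesnick \cite{BL} proposed that this practice should rest on an approximate homotopy theory of filtered spaces. They introduced the homotopy interleaving distance $d_{HI}$, used it to lift the Rips stability theorem from barcodes to spaces, and proved that it is universal among distances that are homotopy invariant and stable under perturbations of real-valued functions.

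Their theory concerns all filtered spaces, and the proof of universality uses discontinuous functions on very large spaces. Rips filtrations look far more special. They are clique complexes, all of their vertices are present from the start, and the triangle inequality ties each scale to the others. So one may ask whether the general theory is the right one for metric data. Which persistent homotopy types come from metric spaces? Which maps and homotopies between them do? Does $d_{HI}$ remain optimal when only metric inputs are allowed?

This paper answers these questions. We show that the homotopy theory of metric spaces, as seen by the Rips functor, \emph{is} the homotopy theory of persistent spaces. Neither the triangle inequality nor Hilbert space geometry imposes a hidden constraint. Compactness does, and we identify it.

\subsection{Rips Filtrations}
A \emph{persistent space} is a functor $X\colon(0,\infty)\to\Top$. A \emph{weak equivalence} of persistent spaces is an objectwise weak homotopy equivalence, and we write $X\simeq Y$ if $X$ and $Y$ are joined by a zigzag of these. ``Contractible'' means weakly contractible. Metric spaces are assumed non-empty.

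For a metric space $P$, let $\Rips(P)_r$ be the simplicial complex of non-empty finite subsets of $P$ of diameter less than $r$. This is the open convention of \cite{LMO}. The closed convention of \cite{BL} gives, after rescaling by $2$, a filtration at interleaving distance zero from ours.

\begin{definition}
A persistent space $X$ is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item it is \emph{left-continuous}, i.e., $\hocolim_{s<r}X_s\to X_r$ is a weak equivalence for all $r$,
\item $\pi_0X_r\to\pi_0X_s$ is surjective for all $r\leq s$,
\item $X_r$ is contractible for all large $r$.
\end{enumerate}
\end{definition}

If $P$ is bounded, then $\Rips(P)$ is clearly admissible.

\subsection{The Equivalence Theorem}
Let $\cat{Met}$ be the category of bounded metric spaces and $1$-Lipschitz maps, and let $\cat{Hilb}$ be the full subcategory of spaces isometric to a subset of a Hilbert space. Call a map a weak equivalence if $\Rips$ sends it to one. Let $\cat{Adm}$ be the category of admissible persistent spaces. We write $\cat C[W^{-1}]$ for the $\infty$-category obtained from $\cat C$ by inverting its weak equivalences.

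\begin{theorem}[Equivalence]\label{Thm:Equivalence}
The functors
\[
\cat{Hilb}[W^{-1}]\longrightarrow\cat{Met}[W^{-1}]\xrightarrow{\ \Rips\ }\cat{Adm}[W^{-1}]
\]
are equivalences of $\infty$-categories. In particular, a persistent space is weakly equivalent to the Rips filtration of a bounded metric space if and only if it is admissible, and the metric space can then be chosen in a Hilbert space.
\end{theorem}

The target is a full subcategory of the $\infty$-category of all persistent spaces. Thus every map between Rips filtrations, in the derived sense, comes from a zigzag of $1$-Lipschitz maps, and so does every higher homotopy. Once the scale in (A3) is fixed, our inverse to $\Rips$ is an ordinary functor. It therefore also realizes arbitrary diagrams; for example, a group action on an admissible persistent space is realized by an isometric action.

\subsection{A Converse to Rips Stability}
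Two metrics $d,d'$ on a set are \emph{$K$-bi-Lipschitz} if $K^{-1}d\leq d'\leq Kd$. Persistent spaces $X,Y$ are \emph{$K$-interleaved} if there are natural maps $X_r\to Y_{Kr}$ and $Y_r\to X_{Kr}$ whose composites are the internal maps. They are \emph{$K$-homotopy-interleaved} if some $X'\simeq X$ and $Y'\simeq Y$ are $K$-interleaved. The infimum of $\log K$ over such $K$ is $d_{HI}(X\circ\exp,Y\circ\exp)$, which we denote by $d_{HI}^{\log}(X,Y)$. This is the scale on which sparse approximations of Rips filtrations are measured in \cite{BL}.

The Rips filtrations of $K$-bi-Lipschitz metrics are $K$-interleaved. We prove the converse, with no loss in the constant.

\begin{theorem}[Converse stability]\label{Thm:Converse}
Let $K\geq1$, and let $X$ and $Y$ be admissible and $K$-homotopy-interleaved. Then there is a set $P$ with $K$-bi-Lipschitz metrics $d$ and $d'$ such that $\Rips(P,d)\simeq X$ and $\Rips(P,d')\simeq Y$. Both metric spaces can be chosen in $\cat{Hilb}$.
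\end{theorem}

\begin{corollary}[Universality for metric data]\label{Cor:Universal}
Let $\Delta$ be an extended pseudometric on admissible persistent spaces that vanishes on weakly equivalent pairs. Suppose that $\Delta(\Rips(P,d),\Rips(P,d'))\leq\log K$ whenever $d$ and $d'$ are bounded $K$-bi-Lipschitz metrics. Then $\Delta\leq d_{HI}^{\log}$.
\end{corollary}

\subsection{Compact and Finite Metric Spaces}
Call an admissible $X$ \emph{constructible} if there is a sequence $r_0>r_1>\cdots$ tending to $0$ such that $X$ is contractible above $r_0$ and, on each interval $(r_{k+1},r_k]$, is weakly equivalent to a constant diagram with value a finite complex. If finitely many intervals suffice, the last being $(0,r_m]$, we say $X$ has \emph{finite type}.

\begin{theorem}\label{Thm:Finite}
Let $X$ be constructible.
\begin{enumerate}[(i)]
\item $X\simeq\Rips(P)$ for a compact metric space $P$.
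\item If $X$ has finite type, then $X\simeq\Rips(P)$ for a finite union $P$ of compact axis-parallel boxes in a Euclidean space.
\item If $X$ has finite type and $\epsilon>0$, there is a finite metric space $P$ with $X\simeq\Rips(P)$ on $(\epsilon,\infty)$.
\end{enumerate}
\end{theorem}

So pathologies of finite filtered complexes occur for Euclidean data. For instance, part (ii) applies to the filtrations $Y^n$ used in \cite[Section 8]{BL} against the naive persistent Whitehead conjectures, after a shift and a change of endpoint convention.

In general, the Rips filtration of a compact space is far from constructible. We call a persistent space \emph{q-tame} if each map $X_r\to X_s$ with $r<s$ factors through a finite complex in the homotopy category. By the argument of \cite[Proposition 5.1]{CdSO}, Rips filtrations of compact spaces are q-tame. One might expect this to be the only restriction beyond admissibility, but it is not (Example~\ref{Ex:Tori}). The right condition is the following.

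\begin{definition}
Let $a\geq0$ and $X\colon(a,\infty)\to\Top$. A \emph{finite q-tame decomposition} of $X$ is a diagram of left-continuous, q-tame functors $Y_S\colon(a,\infty)\to\Top$, indexed by the non-empty subsets $S\subset\{1,\dots,N\}$ under reverse inclusion, such that each $Y_{\{i\}}$ is objectwise contractible and $\hocolim_SY_S\simeq X$.
\end{definition}

The model to keep in mind is a finite cover of $X$ by contractible subfiltrations whose intersections are q-tame.

\begin{theorem}[Compact metric spaces]\label{Thm:Compact}
Let $a>0$, and let $X\colon(a,\infty)\to\Top$ be contractible at all large scales. There is a compact metric space $P$ with $X\simeq\Rips(P)$ on $(a,\infty)$ if and only if $X$ has a finite q-tame decomposition. The ``if'' direction also holds for $a=0$.
\end{theorem}

Taking $N=2$ and $Y_{\{1\}}=Y_{\{2\}}=*$, we obtain:

\begin{corollary}\label{Cor:Suspension}
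If a persistent space $Z$ is left-continuous, q-tame, and contractible at all large scales, then its unreduced suspension is weakly equivalent to the Rips filtration of a compact metric space.
\end{corollary}

Lim, M\'emoli, and Okutan \cite{LMO} showed that the Rips homology of a compact metric space has a barcode, whose intervals have the form $(b,d]$. Whether every barcode arises from a metric space is a basic inverse problem; see \cite[Problem 5]{AIM} and the survey \cite{OS}. For compact spaces, we can give a complete answer.

\begin{theorem}[Barcodes]\label{Thm:Barcodes}
Fix a field, and for $n\geq0$ let $\mathcal B_n$ be a multiset of intervals of the form $(b,d]$. There is a compact metric space $P$ such that $\tilde H_n\Rips(P)$ has barcode $\mathcal B_n$ for every $n$ if and only if
\begin{enumerate}[(i)]
\item all the intervals lie in $(0,D]$ for some $D<\infty$,
\item for each $\epsilon>0$, only finitely many intervals, counting all degrees together, are longer than $\epsilon$,
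\item every interval in $\mathcal B_0$ has $b=0$.
\end{enumerate}
\end{theorem}

\subsection{Limitations}
Three questions are not settled here. First, Theorem~\ref{Thm:Compact} is a characterization above each positive scale. We do not know whether a persistent space that passes the test for every $a>0$ is realized at all scales by a single compact space. Second, Theorem~\ref{Thm:Converse} concerns bi-Lipschitz perturbations, and we make no corresponding claim for the Gromov--Hausdorff distance. Third, the finite spaces in Theorem~\ref{Thm:Finite}\,(iii) are not claimed to be Euclidean. For finite Euclidean point clouds, part (ii) and the stability theorem of \cite{BL} give realization up to an arbitrarily small error in $d_{HI}$.

\subsection{Other Related Work}
At a single scale, realization results are well known. Chambers, de Silva, Erickson, and Ghrist \cite{CdSEG} studied the fundamental groups of Euclidean Rips complexes. Adamaszek, Frick, and Vakili \cite{AFV} realized every finite homotopy type by a Euclidean Rips complex, and Adamaszek \cite{Ada} did so by clique complexes of graph powers. The single-scale analogue of Theorem~\ref{Thm:Equivalence} is that graphs model all homotopy types through their clique complexes. This goes back to Thomason's theorem for categories and posets \cite{Tho80,Rap}, and was made into a Quillen equivalence by Matsushita \cite{Mat} and Minichiello \cite{Min}. Our problem is to control all scales at once.

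Following Spivak, Jardine \cite{Jar} studied an adjunction between persistent simplicial sets and extended pseudometric spaces, whose right adjoint is a version of $\Rips$. He showed that the left adjoint depends only on the $1$-skeleton, so it cannot serve as a homotopy inverse.

Theorem~\ref{Thm:Converse} is the metric counterpart of the lifting of interleavings to functions in \cite[Section 5]{BL}. Lanari and Scoccola \cite{LS} compared $d_{HI}$ with less coherent distances and proved a persistent Whitehead theorem. Our repeated use of Quillen's Theorem A follows M\'emoli \cite{Mem}. The contraction in Lemma~\ref{Lem:Convex} adapts Hausmann's crushing argument \cite{Hau}, and the convex sets in Proposition~\ref{Prop:Hilbert} adapt the classical representation of a simplicial complex as a nerve of convex sets. The pseudometric in Theorem~\ref{Thm:Model} is related to the vertex quasi-distance of M\'emoli and Okutan \cite{MO}.

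\subsection{Outline of the Paper}
Section~\ref{Sec:Background} collects standard tools. Section~\ref{Sec:Triangle} shows that the triangle inequality has no effect on the possible homotopy types of Rips filtrations. Section~\ref{Sec:Equivalence} proves Theorems~\ref{Thm:Equivalence} and~\ref{Thm:Converse}. Section~\ref{Sec:Models}, the most technical part of the paper, builds totally bounded models of q-tame diagrams. Section~\ref{Sec:Compact} proves Theorems~\ref{Thm:Finite}, \ref{Thm:Compact}, and~\ref{Thm:Barcodes}.

\section{Background}\label{Sec:Background}

\subsection{Simplicial Complexes}
Let $\Fin(V)$ denote the set of non-empty finite subsets of $V$. We do not distinguish a complex from its realization. Simplicial maps $f,g$ are \emph{contiguous} if $f(\sigma)\cup g(\sigma)$ is a simplex for every simplex $\sigma$; contiguous maps are homotopic. We use the following results.
\begin{itemize}
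\item \emph{Theorem A} \cite{Qui}. A map of posets $f\colon\cat A\to\cat B$ is a weak equivalence if each $\{x\mid f(x)\leq y\}$ is contractible. In particular, a simplicial map is a weak equivalence if the preimage of each closed simplex is contractible.
\item \emph{The homotopy colimit theorem} \cite{Tho79}. The nerve of the Grothendieck construction of a diagram of posets is naturally weakly equivalent to the homotopy colimit of their nerves.
\item \emph{Relative simplicial approximation} \cite{Zee}. A continuous map of finite complexes that is simplicial on a subcomplex $\Sigma$ is homotopic rel $\Sigma$ to a map that is simplicial on an iterated barycentric subdivision relative to $\Sigma$.
\end{itemize}
Suppose $q\colon V'\to V$ is a function whose image contains the vertices of a complex $K$. The \emph{blow-up} $q^{-1}K$ consists of those $\sigma\in\Fin(V')$ with $q(\sigma)\in K$. By Theorem A, $q^{-1}K\to K$ is a weak equivalence.

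\subsection{Relative Categories}
A \emph{relative category} is a category with a class of weak equivalences. A functor preserving weak equivalences is a \emph{homotopy equivalence} if there is such a functor in the other direction, with both composites joined to the identity by zigzags of natural weak equivalences. A homotopy equivalence induces an equivalence of localizations. Localization commutes with increasing unions. A full subcategory of a model category that is closed under weak equivalence has as its localization a full subcategory of the localization of the model category. For these facts, see \cite{DK1,DK2,BK}.

\subsection{Graphs}
A \emph{graph} is a set with a reflexive, symmetric relation, called adjacency. We give a graph the homotopy type of its clique complex.

\begin{lemma}\label{Lem:Graphs}
The clique complex functor $\cat{Gr}\to\Top$ is a homotopy equivalence of relative categories.
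\end{lemma}

\begin{proof}
The nerve functor from posets to simplicial sets is a homotopy equivalence, with inverse $c\,\mathrm{Sd}^2$ \cite{Tho80,FL,Rap}, and so is geometric realization. It remains to compare graphs with posets.

Send a graph $G$ to its poset of cliques $F(G)$, and a poset to its comparability graph $C$. For a poset $\cat A$, the map $\max\colon FC(\cat A)\to\cat A$ is a natural weak equivalence. For a graph $G$, let $G'$ have as vertices the pairs $(v,\sigma)$ with $v\in\sigma\in F(G)$, two being adjacent when their cliques are comparable. Then $G'\to CF(G)$ is a blow-up. The preimage of a clique $\tau$ under $G'\to G$ is a blow-up of the poset $\{\sigma\mid\sigma\cap\tau\neq\emptyset\}$, which is contractible via $\sigma\supset\sigma\cap\tau\subset\tau$. So $G\leftarrow G'\to CF(G)$ is a zigzag of natural weak equivalences.
\end{proof}

Filtered colimits of graphs are homotopy colimits. Indeed, the clique complex is naturally weakly equivalent to the simplicial set of tuples of pairwise adjacent vertices, and this simplicial set commutes with filtered colimits.

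\section{Removing the Triangle Inequality}\label{Sec:Triangle}

A \emph{dissimilarity} is a non-empty set $A$ with a symmetric function $w\colon A\times A\to[0,D]$ that vanishes on the diagonal. For fixed $D$, dissimilarities and maps that do not increase $w$ form a category $\cat{Dis}_D$. For $\sigma\in\Fin(A)$, let $w(\sigma)$ be the maximum of $w$ on $\sigma\times\sigma$, and let $\Rips(A)_r=\{\sigma\mid w(\sigma)<r\}$.

The usual way to make $w$ a metric is to take shortest paths, but this changes the homotopy type. We instead replace each point of $A$ by a large convex set. Distances between sets need not satisfy the triangle inequality.

\subsection{Families of Convex Sets}

\begin{lemma}\label{Lem:Convex}
Let $(A,w)$ be a dissimilarity and $\{C_v\}_{v\in A}$ convex subsets of a normed space. Suppose that
\begin{enumerate}[(a)]
\item $\|x-y\|\geq w(v,v')$ for all $x\in C_v$ and $y\in C_{v'}$,
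\item for each $\sigma\in\Fin(A)$ there are points $p_v\in C_v$, $v\in\sigma$, with $\|p_v-p_{v'}\|\leq w(\sigma)$ for all $v,v'\in\sigma$.
\end{enumerate}
Give $\coprod_vC_v$ the pseudometric induced by the norm, and let $U=\bigcup_vC_v$. Then the maps
\[
\Rips(A)\longleftarrow\Rips\Big(\coprod_vC_v\Big)\longrightarrow\Rips(U)\longrightarrow\Rips(\overline U)
\]
are weak equivalences.
\end{lemma}

\begin{proof}
The left map is simplicial by (a). Fix $r$ and $\sigma\in\Rips(A)_r$, and let $F$ be a finite subcomplex of the preimage of $\sigma$. Choose $r'<r$ bounding $w(\sigma)$ and the diameters of the simplices of $F$. For $x\in C_v$ with $v\in\sigma$, put $h_t(x)=(1-t)x+tp_v\in C_v$. If $x\in C_v$ and $y\in C_{v'}$ lie in a simplex of $F$, then
\[
\|h_t(x)-h_t(y)\|\leq(1-t)\|x-y\|+t\|p_v-p_{v'}\|\leq r'.
\]
So $h_t$ and $h_{t'}$ are contiguous on $F$ when $|t-t'|$ is small. Since $h_1$ lands in a simplex, $F$ is null-homotopic in the preimage. Hence the preimage is contractible, and Theorem A applies.

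The middle map is a blow-up. For the right map, let $F\subset\Rips(\overline U)_r$ be a finite subcomplex. Moving those of its vertices that are not in $U$ to sufficiently close points of $U$ gives a map contiguous to the inclusion and fixing $F\cap\Rips(U)_r$. So the relative homotopy groups vanish.
\end{proof}

\subsection{A Functorial Model in Hilbert Space}
Let $\cat{Met}_D$ and $\cat{Hilb}_D$ be the full subcategories of spaces of diameter at most $D$.

\begin{proposition}\label{Prop:Hilbert}
The inclusions $\cat{Hilb}_D\subset\cat{Met}_D\subset\cat{Dis}_D$ are homotopy equivalences.
\end{proposition}

\begin{proof}
For a dissimilarity $(A,w)$, let $\tilde H(A)$ be the set of pairs $(v,\lambda)$, where $v\in A$ and $\lambda$ is a finitely supported probability measure on $\{\sigma\in\Fin(A)\mid v\in\sigma\}$. In the $\ell^1$-space with basis vectors $e_\sigma$ and $e_{\sigma,v}$, set
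\[
\Theta(v,\lambda)=\tfrac12\sum_\sigma\lambda_\sigma\big((D^2-w(\sigma)^2)\,e_\sigma+w(\sigma)^2\,e_{\sigma,v}\big).
\]
Define $d$ on $\tilde H(A)$ by $d((v,\lambda),(v',\lambda'))^2=\|\Theta(v,\lambda)-\Theta(v',\lambda')\|_1$. Write $m_\sigma=\min(\lambda_\sigma,\lambda'_\sigma)$, and let $\chi=1$ if $v\neq v'$ and $\chi=0$ otherwise. Using $|\lambda_\sigma-\lambda'_\sigma|=\lambda_\sigma+\lambda'_\sigma-2m_\sigma$, we find
\begin{equation}\label{Eq:Distance}
d^2=D^2\Big(1-\sum_\sigma m_\sigma\Big)+\chi\sum_\sigma m_\sigma w(\sigma)^2=D^2-\sum_\sigma m_\sigma\big(D^2-\chi w(\sigma)^2\big).
\end{equation}
The map $(x_i)\mapsto(\mathbf 1_{[0,x_i]})$ into $\bigoplus_iL^2(\R)$ turns $\ell^1$-distances between non-negative vectors into squared Hilbert distances. So $d$ is a pseudometric, and its metric quotient $H(A)$ lies in $\cat{Hilb}_D$.

The sets $C_v=\{\Theta(v,\lambda)\}$ are convex, and we check the hypotheses of Lemma~\ref{Lem:Convex} for the dissimilarity $w^2$. If $m_\sigma>0$, then $\sigma$ contains $v$ and $v'$, so \eqref{Eq:Distance} gives $d^2\geq w(v,v')^2$. This is (a). For (b), take $\lambda$ to be the point mass at $\sigma$. Taking square roots of the scale, we conclude that
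\[
A\longleftarrow\tilde H(A)\longrightarrow H(A)
\]
are weak equivalences in $\cat{Dis}_D$.

A morphism $f\colon A\to A'$ acts by $(v,\lambda)\mapsto(f(v),f_*\lambda)$. It does not increase $d$, by the second expression in \eqref{Eq:Distance}: the minimum of the two pushed-forward masses at $\sigma'$ is at least $\sum_{f(\sigma)=\sigma'}m_\sigma$, and neither $\chi$ nor $w(\sigma)$ increases. So the zigzag is natural. If $A$ is a metric space, then $\tilde H(A)\to A$ factors through $H(A)$, giving a natural weak equivalence $H(A)\to A$ of metric spaces. Thus $H$ provides a homotopy inverse to both inclusions.
\end{proof}

\subsection{Compact and Finite Models}
We call a dissimilarity \emph{totally bounded} if its rows $w(v,\cdot)$ form a totally bounded set in the sup norm.

\begin{proposition}\label{Prop:TB}
If $(A,w)$ is totally bounded, then $\Rips(A)\simeq\Rips(P)$ for a compact metric space $P$.
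\end{proposition}

\begin{proof}
Let $\delta(x,y)=\|w(x,\cdot)-w(y,\cdot)\|_\infty$. Then $w\leq\delta\leq D$, and each row of $w$ is $1$-Lipschitz for $\delta$. The $1$-Lipschitz functions $(A,\delta)\to[0,D]$ form a compact set $L$ in the sup norm. Put
\[
C_v=\{f\in L\mid f(v)=0,\ f\geq w(v,\cdot)\}.
\]
For $f\in C_v$ and $f'\in C_{v'}$ we have $f(v')-f'(v')\geq w(v,v')$, which is (a). Given $\sigma$, let
\[
p_v=\min\big(\delta(v,\cdot),\ w(\sigma)+\delta(\sigma,\cdot)\big),\qquad v\in\sigma.
\]
Both terms dominate $w(v,\cdot)$, so $p_v\in C_v$. Each $p_v$ lies between $\delta(\sigma,\cdot)$ and $\delta(\sigma,\cdot)+w(\sigma)$, which gives (b). Take $P$ to be the closure of $\bigcup_vC_v$ in $L$.
\end{proof}

\begin{proposition}\label{Prop:Boxes}
Let $(A,w)$ be a finite dissimilarity.
\begin{enumerate}[(i)]
\item $\Rips(A)\simeq\Rips(P)$ for a union $P$ of $|A|$ compact axis-parallel boxes in the Euclidean space $\R^A$.
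\item For each $\epsilon>0$ there is a finite metric space $P$ with $\Rips(A)\simeq\Rips(P)$ on $(\epsilon,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_v=\{f\in[0,D]^A\mid f(v)=0,\ f\geq w(v,\cdot)\}$.

(i) Use the norm $2^{-1/2}\|\cdot\|_2$. If $v\neq v'$, then points of $C_v$ and $C_{v'}$ differ by at least $w(v,v')$ in each of the coordinates $v$ and $v'$. This is (a). For (b), let $p_v$ equal $0$ at $v$, $w(\sigma)$ on $\sigma\setminus\{v\}$, and $D$ off $\sigma$. Then $p_v$ and $p_{v'}$ differ in only two coordinates, each by $w(\sigma)$. Apply Lemma~\ref{Lem:Convex} and rescale.

(ii) Choose a finite set $\Lambda\subset[0,D]$ that contains $D$ and all values of $w$, and has gaps at most $\epsilon$. Give $\tilde P=\coprod_v(C_v\cap\Lambda^A)$ the sup pseudometric. The projection $\tilde P\to A$ is $1$-Lipschitz. Fix $r>\epsilon$ and $\sigma\in\Rips(A)_r$.

We deform the preimage of $\sigma$ in two stages. First replace each coordinate $f(x)$ with $x\notin\sigma$ by $\max(f(x),c)$, as $c$ increases through $\Lambda$. Then replace each coordinate $f(x)$ with $x\in\sigma$ by $\min(f(x),c)$, as $c$ decreases through $\Lambda$ from $D$ to $w(\sigma)$. These maps preserve each $C_v$ with $v\in\sigma$. Consecutive maps are contiguous, because
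\[
|\max(y,c)-\max(y',c')|\leq\max(|y-y'|,|c-c'|),
\]
and likewise for $\min$. The final image has diameter at most $w(\sigma)<r$. So the preimage is contractible. Take $P$ to be the metric quotient of $\tilde P$.
\end{proof}

\section{The Equivalence of Homotopy Theories}\label{Sec:Equivalence}

We now pass from arbitrary persistent spaces to dissimilarities. The internal maps must be made injective, and all vertices must be made to appear at scale $0$.

Let $\cat{Adm}_D$ consist of the admissible persistent spaces that are contractible at all scales $r>D$. Let $\cat{PGr}_D$ consist of the functors $(0,\infty)\to\cat{Gr}$ whose clique complexes lie in $\cat{Adm}_D$.

A \emph{weighted graph} is a set $V$ with a symmetric function $\omega\colon V\times V\to[0,\infty]$ such that $\omega(v,v)\leq\omega(v,v')$ for all $v,v'$. It determines a functor to graphs whose value at $r$ has vertices $\{v\mid\omega(v,v)<r\}$, with $v$ and $v'$ adjacent when $\omega(v,v')<r$. Morphisms are maps that do not increase $\omega$. Let $\cat{WGr}_D$ consist of the weighted graphs whose functor lies in $\cat{PGr}_D$. The Rips functor factors as
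\[
\cat{Dis}_D\subset\cat{WGr}_D\longrightarrow\cat{PGr}_D\longrightarrow\cat{Adm}_D.
\]

\subsection{Telescopes}

\begin{lemma}\label{Lem:Telescope}
The functor $\cat{WGr}_D\to\cat{PGr}_D$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
For $G\in\cat{PGr}_D$, let $T(G)$ be the set of pairs $(s,v)$ with $v$ a vertex of $G_s$, and define
\[
\omega((s,v),(s',v'))=\inf\{u\geq\max(s,s')\mid v\text{ and }v'\text{ have adjacent images in }G_u\}.
\]
The graph of $T(G)$ at scale $r$ is a blow-up of $\colim_{u<r}G_u$. By (A1), its natural map to $G_r$ is a weak equivalence. If $G$ comes from a weighted graph $V$, this map is induced by the morphism of weighted graphs $T(G)\to V$, $(s,v)\mapsto v$. So $T$ is a homotopy inverse.
\end{proof}

\subsection{Rays}
To make a vertex appear at scale $0$, we replace it by all paths that lead back from it to arbitrarily small scales. Until such a path is fully present, it hangs from the rest of the graph as part of a tree.

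\begin{lemma}\label{Lem:Rays}
The inclusion $\cat{Dis}_D\subset\cat{WGr}_D$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $(V,\omega)\in\cat{WGr}_D$. A \emph{ray} is a sequence $\gamma=(\gamma_0,\gamma_1,\dots)$ in $V$ with $\omega(\gamma_i,\gamma_{i+1})\to0$. Its \emph{shift} is $(\gamma_1,\gamma_2,\dots)$. Let $A$ be the set of rays, and put
\[
b(\gamma)=\max_i\omega(\gamma_i,\gamma_{i+1}),\qquad
\omega_1(\gamma,\gamma')=\max\big(b(\gamma),\,b(\gamma'),\,\omega(\gamma_0,\gamma_0')\big).
\]
Let $w(\gamma,\gamma')=0$ if $\gamma=\gamma'$ or if one ray is the shift of the other. Otherwise let $w(\gamma,\gamma')=\min(\omega_1(\gamma,\gamma'),D)$. These definitions are functorial, and we have natural morphisms
\[
(V,\omega)\xleftarrow{\ \gamma\mapsto\gamma_0\ }(A,\omega_1)\longrightarrow(A,w).
\]
We show that both are weak equivalences. Fix $r$, and call a ray \emph{active} if $b(\gamma)<r$. The active rays are the vertices of $(A,\omega_1)$ at scale $r$.

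By (A2), each vertex of $V$ at scale $r$ is joined by an edge path at scale $r$ to a vertex present at scale $r/2$. That vertex is joined at scale $r/2$ to one present at scale $r/4$, and so on. Hence every vertex at scale $r$ begins an active ray, and the left map is a blow-up.

For $r>D$, the source and target of the right map are both contractible. Suppose $r\leq D$. Two active rays are adjacent for $w$ exactly when they are adjacent for $\omega_1$, since $\omega(\gamma_0,\gamma_1)\leq b(\gamma)$. Apart from itself, an inactive ray is adjacent only to its shift and to the rays whose shift it is, and the latter are inactive. Finitely many shifts make any ray active. So the inactive rays form trees, each joined to the active part by a single edge. Thus the right map is a weak equivalence.

Finally, if $(V,\omega)$ is a dissimilarity, then sending a vertex to its constant ray gives a section of the left map. Composing with the right map gives a natural weak equivalence $(V,\omega)\to(A,w)$ within $\cat{Dis}_D$.
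\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Equivalence}]
Applying Lemma~\ref{Lem:Graphs} objectwise shows that $\cat{PGr}_D\to\cat{Adm}_D$ is a homotopy equivalence. Together with Proposition~\ref{Prop:Hilbert} and Lemmas~\ref{Lem:Telescope} and~\ref{Lem:Rays}, this shows that $\cat{Hilb}_D\to\cat{Met}_D\to\cat{Adm}_D$ are homotopy equivalences. Now take the union over $D$.
\end{proof}

\subsection{Lifting Interleavings to Metrics}

\begin{proof}[Proof of Theorem~\ref{Thm:Converse}]
We may assume that $X$ and $Y$ are $K$-interleaved and lie in $\cat{Adm}_D$. Applying the inverse functor of Lemma~\ref{Lem:Graphs} objectwise, we replace them by $G,G'\in\cat{PGr}_D$, with interleaving maps $\alpha\colon G_r\to G'_{Kr}$ and $\beta\colon G'_r\to G_{Kr}$.

Let $V=T(G)\sqcup T(G')$. Map $V$ onto $T(G)$ by the identity on $T(G)$ and by $(s,v)\mapsto(Ks,\beta v)$ on $T(G')$. Let $\omega$ be the pullback of the weight on $T(G)$. Define $\omega'$ symmetrically. Then $(V,\omega)$ and $(V,\omega')$ are blow-ups of $T(G)$ and $T(G')$ at every scale.

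Suppose the representatives of $x,y\in V$ in $T(G)$ have adjacent images in $G_u$. Apply $\alpha$. Since $\alpha\beta$ is an internal map of $G'$, the representatives of $x$ and $y$ in $T(G')$ have adjacent images in $G'_{Ku}$. Hence $\omega'\leq K\omega$, and symmetrically $\omega\leq K\omega'$.

It follows that $\omega$ and $\omega'$ have the same set $A$ of rays. The two dissimilarities given by Lemma~\ref{Lem:Rays} satisfy $K^{-1}w\leq w'\leq Kw$. The set $\tilde H(A)$ does not depend on the dissimilarity. By the first expression in \eqref{Eq:Distance}, its two pseudometrics satisfy $K^{-1}d\leq d'\leq Kd$. In particular, they vanish on the same pairs, and we take $P$ to be their common metric quotient.
\end{proof}

Corollary~\ref{Cor:Universal} follows by applying Theorem~\ref{Thm:Converse} to each $K$ with $\log K>d_{HI}^{\log}(X,Y)$.

\section{Totally Bounded Models of q-Tame Diagrams}\label{Sec:Models}

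The telescope $T(G)$ is much too large to give a compact space. In this section, we build a smaller model when the input is q-tame. Fix a finite poset $\I$.

\begin{theorem}\label{Thm:Model}
Let $Z\colon\I\times(0,D]\to\Top$, with each $Z(p)$ left-continuous and q-tame. There is a non-empty totally bounded pseudometric space $(V,\delta)$, and there are functions $w_p\colon\Fin(V)\to[0,D]$ for $p\in\I$, such that
\begin{enumerate}[(i)]
\item $w_{p'}\leq w_p$ whenever $p\leq p'$,
\item $w_p(\lambda)\leq w_p(\sigma)+\max_{v\in\lambda}\delta(v,\sigma)$ for all $\lambda,\sigma\in\Fin(V)$,
\item the diagram of complexes $(p,t)\mapsto\{\sigma\mid w_p(\sigma)<t\}$ is weakly equivalent to $Z$.
\end{enumerate}
\end{theorem}

We will approximate $Z$ by an increasing sequence of finite filtered complexes. Each improvement is made within a short interval of scales, and above that interval each new vertex duplicates an old one. Total boundedness will follow because the lengths of these intervals decrease geometrically.

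Extend $Z$ to $\I\times\R$ by $Z_t=\emptyset$ for $t\leq0$ and $Z_t=*$ for $t>D$. It remains left-continuous and q-tame. We regard each $Z_t$ as an object of the $\infty$-category of $\I$-diagrams of spaces. In this section, maps and pushouts are understood in the $\infty$-categorical sense.

Call an $\I$-diagram \emph{finite} if its values have the homotopy types of finite complexes. Since $\I$ is finite, such a diagram is built from finitely many cells, where a cell attached at $p$ is present at all $p'\geq p$. By taking a mapping cylinder, any map of finite diagrams is, up to equivalence, the attachment of finitely many cells.

\subsection{Finite Approximations}

\begin{lemma}\label{Lem:Factor}
For $r<s$, the map $Z_r\to Z_s$ factors through a finite diagram.
\end{lemma}

\begin{proof}
We may assume that the values of $Z$ are CW complexes. List $\I$ as $p_1,\dots,p_m$, compatibly with its order, and choose $r=s_0<\dots<s_m=s$. Each map $Z(p_i)_{s_{i-1}}\to Z(p_i)_{s_i}$ factors up to homotopy through a finite complex. Replacing the second map of this factorization by a fibration, we obtain a strict factorization through a space $E(p_i)$ of finite homotopy type. For $p_i<p_j$, use the composite
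\[
E(p_i)\to Z(p_i)_{s_i}\to Z(p_j)_{s_{j-1}}\to E(p_j).
\]
These maps make $E$ a functor, and $Z_r\to Z_s$ factors strictly through it.
\end{proof}

A \emph{finite model} consists of a finite set $V$, functions $w_p\colon\Fin(V)\to\R$ that are monotone under inclusion and satisfy (i), and a map $K\to Z$, where $K_t(p)=\{\sigma\mid w_p(\sigma)\leq t\}$.

An interval $[s,t]$ is \emph{filled} if the square formed by $K_s\to Z_s$ and $K_t\to Z_t$ has a diagonal filler $Z_s\to K_t$. Here the two triangles must commute compatibly with the square. Any interval containing a filled interval is filled.

\begin{lemma}\label{Lem:Slot}
Suppose we are given a finite model, numbers $t_0<s<t_1$ with $[s,t_1]$ filled, and $\eta>0$. The model extends to a finite model $K'$ on a set $V'\supset V$, with a retraction $q\colon V'\to V$, such that
\begin{enumerate}[(a)]
\item every subinterval of $[t_0,s]$ of length $\eta$ is filled for $K'$,
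\item $K'_t=K_t$ for $t\leq t_0$, and $K'_t=q^{-1}K_t$ for $t\geq t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Attaching cells.} Choose $t_0=u_0<\dots<u_m=s$ with steps at most $\eta/2$. Start with $Y=K$. For $j=1,\dots,m$ in turn, factor $Z_{u_{j-1}}\to E\to Z_{u_j}$ with $E$ finite, and replace $Y_t$ by $Y_t\sqcup_{Y_{u_{j-1}}}E$ for all $t\geq u_j$. The new $Y$ still maps to $Z$. The composite $Z_{u_{j-1}}\to E\to Y_{u_j}$ fills $[u_{j-1},u_j]$, and later steps do not affect this interval.

The resulting $Y$ is obtained from $K$ by attaching finitely many cells at scales in $(t_0,s]$. In particular, $Y_{t_1}=K_{t_1}\sqcup_{K_s}Y_s$. The filler of $[s,t_1]$ gives a map $Y_s\to Z_s\to K_{t_1}$ under $K_s$ and over $Z_{t_1}$. It induces a retraction $g\colon Y_{t_1}\to K_{t_1}$ over $Z_{t_1}$.

\emph{Making the cells simplicial.} We realize $K\to Y$ by an inclusion $K\subset L$ of diagrams of finite simplicial complexes, and $g$ by a simplicial retraction $q\colon L_{t_1}\to K_{t_1}$. We proceed one cell at a time.

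Suppose the next cell is attached at $(p,u)$. Approximate its attaching map by a simplicial map $\alpha\colon\Sigma\to L_u(p)$ from a triangulated sphere. At $(p,u)$, add a disjoint copy of $\Sigma$, together with all non-empty subsets of $\tau\sqcup\alpha(\tau)$ for $\tau\in\Sigma$. The enlarged diagram deformation retracts onto the old one along $\alpha$, by contiguity. Set $q=q\circ\alpha$ on $\Sigma$.

The restriction of $g$ to the cell determines a null-homotopy of $q|_\Sigma$ in $K_{t_1}(p)$. Apply relative simplicial approximation to the cone on $\Sigma$. We obtain a triangulated disc whose boundary is the full subcomplex $\Sigma$, and a simplicial extension of $q$ over the disc representing this null-homotopy. Add the disc at $(p,u)$. (A $0$-cell just adds a vertex.) Every simplex added in this process contains a new vertex.

\emph{Cancelling the cells at $t_1$.} Let $V'$ consist of $V$ and the new vertices. Put $K'_t=L_t$ for $t<t_1$, and $K'_t=q^{-1}K_t$ for $t\geq t_1$. This is increasing in $t$, and its weights restrict to the given ones on $V$.

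Under $K$, the diagram $K'$ is equivalent to the diagram with values $Y_t$ for $t<t_1$ and $K_t$ for $t\geq t_1$, joined by $g$. Since $g$ lies over $Z_{t_1}$, this diagram maps to $Z$, extending $K\to Z$. Properties (a) and (b) now hold by construction.
\end{proof}

We call $(t_0,t_1)$ the \emph{window} of this extension. Outside the window, $K_t\to K'_t$ is an equivalence. So a filled interval whose endpoints lie outside the window remains filled.

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem~\ref{Thm:Model}]
Let $K^0$ have a single vertex, of weight $D+1$. Every interval $[s,t]$ of length $\epsilon_0=D+1$ is filled, because either $Z_s$ is empty or $K^0_t\to Z_t$ is an equivalence. Put $\epsilon_n=2^{-n}\epsilon_0$.

\emph{The inductive step.} Suppose all intervals of length $\epsilon=\epsilon_n$ are filled for $K^n$, and let $\eta=\epsilon/6$. We apply Lemma~\ref{Lem:Slot} in two passes. For $j\in\mathbb Z$, take
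\begin{align*}
(t_0,s,t_1)&=\big(4j\epsilon,\ (4j+2)\epsilon,\ (4j+3)\epsilon\big)&&\text{in the first pass,}\\
(t_0,s,t_1)&=\big((4j+2)\epsilon,\ (4j+4)\epsilon,\ (4j+4)\epsilon+\eta\big)&&\text{in the second.}
\end{align*}
We skip any window in which (a) already holds. This leaves finitely many windows, since the map to $Z$ is an equivalence for $|t|$ large. The windows within each pass are disjoint. The intervals $[s,t_1]$ are filled by hypothesis in the first pass, and by the outcome of the first pass in the second.

Call the result $K^{n+1}$. Every interval of length $\eta$ inside $[4j\epsilon+\eta,(4j+2)\epsilon]$ or inside $[(4j+2)\epsilon,(4j+4)\epsilon]$ is now filled. Hence so is every interval of length $3\eta=\epsilon_{n+1}$.

\emph{The homotopy type.} Let $V^n$ be the vertex set of $K^n$ and $w^n_p$ its weights. Let $V=\bigcup_nV^n$, with the weights $w_p$ extending these. They are positive, since $Z_t$ is empty for $t\leq0$. The maps $K^n\to Z$ assemble to a map from the diagram $\{w_p<t\}=\colim_{n,\,s<t}K^n_s(p)$ to $Z$.

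Consider a lifting problem of $S^{k-1}\subset D^k$ against $\{w_p<t\}\to Z_t(p)$. By left-continuity and compactness, it comes from a lifting problem against $K^n_s(p)\to Z_s(p)$ for some $s<t$ and some $n$. We may enlarge $n$ so that $s+\epsilon_n<t$. The filler of $[s,s+\epsilon_n]$ then solves it. So the map is a weak equivalence.

\emph{Total boundedness.} Consider one application of Lemma~\ref{Lem:Slot}, from weights $w$ to weights $w'$; we omit $p$. Let $b(\sigma)=t_1$ if $\sigma$ contains a new vertex, and $b(\sigma)=-\infty$ otherwise. Let $h\colon\R\to\R$ send the window to $t_1$ and fix all other numbers. Then
\[
w'(\sigma)\leq\max\big(w(q\sigma),b(\sigma)\big)\leq h(w'(\sigma)).
\]
Indeed, either $w'(\sigma)$ equals the middle term, or it lies in the window and the middle term is $t_1$.

Each $h$ is monotone and satisfies $h(t)\geq t$, so these inequalities compose. For $x\in V$, let $q_n(x)\in V^n$ be its image under the successive retractions. Let $b_n(x)$ be the largest $t_1$ among the retractions that move it along the way, or $-\infty$ if there are none. A pass in round $m$ has disjoint windows of length at most $3\epsilon_m$, so the composite of its functions $h$ raises any number by at most $3\epsilon_m$. Since $\sum_{m\geq n}6\epsilon_m=12\epsilon_n$, we obtain
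\begin{equation}\label{Eq:Approx}
w_p(\sigma)\leq\max\Big(w^n_p(q_n\sigma),\ \max_{x\in\sigma}b_n(x)\Big)\leq w_p(\sigma)+12\epsilon_n.
\end{equation}

Now replace each $w_p$ by $\min(w_p,D)$, which does not affect (iii), and truncate $b_n$ to $[0,D]$. Then \eqref{Eq:Approx} still holds. Partition $V$ into finitely many classes according to $q_n(x)$ and $\lfloor b_n(x)/\epsilon_n\rfloor$. If every class meeting $\lambda$ also meets $\sigma$, then \eqref{Eq:Approx} gives $w_p(\lambda)\leq w_p(\sigma)+13\epsilon_n$.

We can therefore choose finite partitions $c_0,c_1,\dots$ of $V$, each refining the last and with $c_0$ trivial, such that the corresponding error for $c_k$ is at most $2^{-k}D$. Define
\[
\delta(x,y)=\inf\{2^{-k}D\mid x\text{ and }y\text{ lie in the same class of }c_k\}.
\]
This is a totally bounded pseudometric, and it satisfies (ii).
\end{proof}

\section{Compact Metric Spaces}\label{Sec:Compact}

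\subsection{Constructible Filtrations}

\begin{proof}[Proof of Theorem~\ref{Thm:Finite}]
Up to weak equivalence, $X$ is determined by the tower $\cdots\to X_{r_1}\to X_{r_0}$. A tower is in turn determined by its image in the homotopy category, since its indexing category is free.

We represent this tower by finite graphs $G_k$ and maps $G_{k+1}\to G_k$ that are surjective on vertices. Given $G_k$, subdivision and simplicial approximation give a finite graph $G_{k+1}$ and a map to $G_k$ in the required homotopy class. By (A2), each vertex outside the image is joined to the image by an edge path. Attach a copy of each such path to $G_{k+1}$ at one end. This makes the map surjective on vertices without changing its homotopy class.

Let $A$ be the inverse limit of the vertex sets. Put $w(x,y)=r_k$, where $k$ is least such that $x_k$ and $y_k$ are not adjacent, and put $w(x,y)=0$ if there is no such $k$. For $r\in(r_{k+1},r_k]$, the complex $\Rips(A)_r$ is a blow-up of the clique complex of $G_k$. So $\Rips(A)\simeq X$.

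If $x_k=y_k$, then the rows of $x$ and $y$ differ by at most $r_{k+1}$. Thus $A$ is totally bounded, and (i) follows from Proposition~\ref{Prop:TB}. If $X$ has finite type, we stop the tower at $G_m$. Then $A$ is finite, and (ii) and (iii) follow from Proposition~\ref{Prop:Boxes}.
\end{proof}

\subsection{The Characterization}

\begin{proof}[Proof of Theorem~\ref{Thm:Compact}]
\emph{Necessity.} Partition the compact space $P$ into non-empty sets $P_1,\dots,P_N$ of diameter at most $a$. For $r>a$, let $(Y_S)_r$ be the poset of simplices of $\Rips(P)_r$ that meet exactly those $P_i$ with $i\in S$. Deleting vertices gives maps $Y_S\to Y_{S'}$ for $S'\subset S$. The Grothendieck construction of this diagram is the face poset of $\Rips(P)_r$, so $\hocolim_SY_S\simeq\Rips(P)$. Each $Y_S$ is left-continuous, and $(Y_{\{i\}})_r=\Fin(P_i)$ is contractible.

Given $r<s$, choose a map $\nu\colon P\to P$ with finite image that preserves each $P_i$ and moves points by less than $(s-r)/2$. The inclusions $\sigma\subset\sigma\cup\nu(\sigma)\supset\nu(\sigma)$ show that $(Y_S)_r\to(Y_S)_s$ is homotopic to a map through a finite poset. So $Y_S$ is q-tame.

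\emph{Sufficiency.} Let $a\geq0$, let $\{Y_S\}$ be a finite q-tame decomposition of $X$, and choose $D>a$ such that $X$ is contractible above $D$. Extend each $Y_S$ by the empty space on $(0,a]$. Theorem~\ref{Thm:Model} gives $(V,\delta)$ and weights $w_S$, with $w_{S'}\leq w_S$ for $S'\subset S$.

Let $A$ be the set of triples $\beta=(v,\sigma,S)$, where $v\in V$, $\sigma\in\Fin(V)$, and $\emptyset\neq S\subset\{1,\dots,N\}$. Call $\max S$ the \emph{color} of $\beta$ and $v$ its \emph{position}. Set $w(\beta,\beta')=0$ if the colors agree. If $\beta'=(v',\sigma',S')$ has lower color than $\beta$, set
\[
w(\beta,\beta')=w(\beta',\beta)=
\begin{cases}
\min\big(w_S(\sigma)+\delta(v',\sigma),\,D\big)&\text{if }\max S'\in S,\\
D&\text{otherwise.}
\end{cases}
\]
Fix $S$, and move $v$ by at most $\epsilon$ and $\sigma$ by at most $\epsilon$ in Hausdorff distance. By Theorem~\ref{Thm:Model}\,(ii), the row of $\beta$ changes by at most $2\epsilon$. Since $V$ is totally bounded, so is $(A,w)$. By Proposition~\ref{Prop:TB}, it suffices to show that $\Rips(A)\simeq X$ on $(a,\infty)$. Both are contractible above $D$, so we need only consider $r\in(a,D]$.

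Let $\cat H_r$ be the poset of pairs $(S,\lambda)$, ordered by inclusion in both entries, defined as follows. If $|S|\geq2$, then $\lambda\in\Fin(V)$ and $w_S(\lambda)<r$. If $|S|=1$, then $\lambda$ is any finite subset of $V$, possibly empty. This is the Grothendieck construction of the diagram of face posets of the complexes $\{w_S<r\}$, with the contractible entries for $|S|=1$ enlarged to other contractible posets. Hence $\cat H\simeq X$ on $(a,D]$.

For a simplex $\kappa$ of $\Rips(A)_r$, let $S(\kappa)$ be its set of colors. Let $\lambda(\kappa)$ be the set of positions of those vertices of $\kappa$ whose color is not the largest in $S(\kappa)$. Both sets are monotone in $\kappa$.

Suppose $|S(\kappa)|\geq2$, and let $(v,\sigma,S)$ be a vertex of $\kappa$ of the largest color. Then $S(\kappa)\subset S$, and
\[
w_{S(\kappa)}(\lambda(\kappa))\leq w_S(\lambda(\kappa))\leq w_S(\sigma)+\max_{v'\in\lambda(\kappa)}\delta(v',\sigma)<r.
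\]
So $\kappa\mapsto(S(\kappa),\lambda(\kappa))$ is a map from the face poset of $\Rips(A)_r$ to $\cat H_r$, natural in $r$. By Theorem A, it remains to show that for each $(S,\lambda)\in\cat H_r$, the subcomplex
\[
F=\{\kappa\mid S(\kappa)\subset S,\ \lambda(\kappa)\subset\lambda\}
\]
is contractible.

If $|S|=1$, then $F$ is a full simplex. Otherwise choose $v_0\in\lambda$, and let $\phi$ change the position of a vertex to $v_0$ whenever that position is not in $\lambda$. In a simplex $\kappa\in F$, only vertices of the largest color are moved, and their positions do not affect adjacency within $\kappa$. So $\kappa\cup\phi(\kappa)\in F$.

All positions in $\phi(\kappa)$ lie in $\lambda$. Hence the vertex $(v_0,\lambda,S)$ is adjacent to every vertex of $\phi(\kappa)$, since it either has the same color or is at dissimilarity $w_S(\lambda)<r$. Adding it gives another simplex of $F$. Thus the identity of $F$ is contiguous to $\phi$, and $\phi$ is contiguous to a constant map.
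\end{proof}

\begin{example}\label{Ex:Tori}
For $n\geq1$, let $X_r$ be the $n$-torus when $r\in(1+\frac1{n+1},1+\frac1n]$. Let $X_r$ be a point for all other $r$. Take the internal maps to be identities within each interval and constant otherwise. Then $X$ is admissible, and it is q-tame because each $X_r$ is a finite complex. By Theorem~\ref{Thm:Equivalence}, it is the Rips filtration of a bounded subset of Hilbert space.

However, it is not the Rips filtration of a compact metric space. If $X$ had a finite q-tame decomposition above scale $1$, then each $\hocolim_S(Y_S)_r$ would map to the simplex on $\{1,\dots,N\}$. The preimages of the open stars of the vertices deformation retract onto the spaces $(Y_{\{i\}})_r$, so they form a cover by $N$ contractible open sets. This bounds the cup-length of $X_r$ by $N-1$ for all $r>1$, which is false.
\end{example}

\subsection{Barcodes}

\begin{proof}[Proof of Theorem~\ref{Thm:Barcodes}]
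Suppose $P$ is compact. Conditions (i) and (iii) follow from (A3) and (A2). An interval longer than $\epsilon$ contains two consecutive multiples of $\epsilon/2$, and only finitely many such pairs lie in $(0,D]$. Since $\Rips(P)$ is q-tame, the map between each such pair of scales has finite rank on total homology. This gives (ii).

Conversely, suppose (i)--(iii) hold. Let $Z_r$ be a wedge of spheres, with one copy of $S^{n-1}$ for each $n\geq1$ and each interval of $\mathcal B_n$ containing $r$. The internal maps are the identity on the spheres that survive, and collapse the others to the basepoint. Then $Z$ is left-continuous, q-tame by (ii), and a point above $D$. By Corollary~\ref{Cor:Suspension}, there is a compact metric space $(Q,\rho)$ whose Rips complexes are connected and whose barcode is $\mathcal B_n$ in each degree $n\geq1$.

It remains to add the intervals $(0,d_j]$ of $\mathcal B_0$. Fix $o\in Q$, and adjoin a point $u_j$ for each $j$. Extend $\rho$ to a dissimilarity $w$ by
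\[
w(u_j,x)=\max(d_j,\rho(o,x))\quad(x\in Q),\qquad w(u_i,u_j)=\max(d_i,d_j)\quad(i\neq j).
\]
At scale $r$, the point $u_j$ is isolated if $r\leq d_j$ and is a duplicate of $o$ otherwise. So the reduced barcode in degree $0$ is $\mathcal B_0$, and the higher barcodes are unchanged.

The row of $u_j$ is within $d_j$ of the row of $o$, and the rows of $x,x'\in Q$ are within $\rho(x,x')$ of each other. By (ii) and the compactness of $Q$, the dissimilarity is totally bounded. Proposition~\ref{Prop:TB} now provides $P$.
\end{proof}

\end{document}
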